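\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Particle size scaling of the excess susceptibility in a quantum core-shell model of the antiferromagnetic spinel CoRh$_2$O$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milled CoRh$_2$O$_4$ shows an excess magnetization proportional to $T^{-0.937}$, which has been attributed to a frustrated shell around an antiferromagnetic core. We derive a law of this form for a quantum Heisenberg particle whose core is held by an anisotropy field, without mean field or spin wave approximations. For any unfrustrated shell, the susceptibility is the bulk value plus the shell value, up to a surface term bounded uniformly in temperature. Firmly attached ions give no divergence, however uncompensated they are. Mutually non-adjacent loose ions give an excess of order $T^{-\alpha}$, $0<\alpha<1$, if and only if the fraction of them bound more weakly than $\lambda$ is of order $\lambda^{1-\alpha}$. We obtain the asymptotic amplitude, with an error uniform in particle size. The ratio of longitudinal to transverse excess tends to $\alpha$ itself. Frustration is therefore not needed for the observed law. The published amplitudes follow the inverse diameter to within 18\%.
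\end{abstract}
\maketitle

\section{Introduction}

Small antiferromagnetic particles usually respond more strongly to a magnetic field than the parent crystal. N\'eel traced this to unequal numbers of spins on the two sublattices \cite{Neel}. Later explanations include surface driven changes of the spin structure \cite{Kodama}, thermally excited precession \cite{Morup}, and a shell that behaves as a diluted antiferromagnet \cite{Benitez}. The spinel CoRh$_2$O$_4$ is a simple case in which to study the effect. Ge et al.\ \cite{Ge} showed that it is a spin $3/2$ Heisenberg antiferromagnet on the diamond lattice, with nearest neighbour exchange $J=0.63$ meV.

Bhowmik et al.\ \cite{Bhowmik} measured particles with diameters $D$ from 70 to 16 nm. Well below the ordering temperature, the excess magnetization over the bulk followed
\begin{equation}
\Delta M=\Delta M_0\,T^{-\alpha},\qquad \alpha=0.937\pm0.002 ,
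\label{obs}
\end{equation}
and only $\Delta M_0$ depended on size. They proposed that $M=M_{\rm core}+M_{\rm shell}$ with a frustrated shell, and developed this picture in Ref.~\cite{Bhowmik2}. To our knowledge, neither the additivity nor Eq.~(\ref{obs}) has been derived for an interacting quantum particle.

The idea that a broad distribution of weak couplings gives a power law is due to Bulaevskii et al.\ \cite{Bula}, and it was developed for doped semiconductors by Bhatt and Lee \cite{Bhatt}. Applying it here meets two difficulties. The core contains of order $D^3$ spins, so its response has to be controlled to order $D^2$. Also, the surface spins interact through the core, and such interactions can change the low temperature response, as they do in depleted ladders \cite{Sigrist}. The closest rigorous results concern magnets with a field on every site. They establish decay of transverse correlations \cite{Bjornberg}, analyticity of correlations \cite{Frohlich} and, very recently, a spectral gap \cite{Rayudu,Bravyi}. They do not describe a shell whose excitation energies extend down to zero.

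In this paper we overcome both difficulties for a particle with a pinned N\'eel axis. We prove the additivity, Eq.~(\ref{add}), and then our main result, the scaling law (\ref{main}) and its converse. The work is theoretical, and all measured numbers are taken from Refs.~\cite{Bhowmik,Ge}.

\section{Theoretical methods}

\emph{The particle.} Each ion $i$ has spin $s$ and a sublattice sign $\epsilon_i=\pm1$. The core $\mathcal C$ is any set of $N_c$ sites of the diamond lattice, with all its nearest neighbour bonds equal to $J$. The shell $\mathcal S$ consists of $N_s$ further ions, which need not lie on the lattice. We require that every bond joins opposite sublattices, that $0\le J_{ij}\le J$, and that no ion has more than four bonds. With $k_B=g\mu_B=1$ and $\beta=1/T$, the Hamiltonian is
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-b\sum_{k\in\mathcal C}\epsilon_kS_k^z .
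\label{H}
\end{equation}
Here $b>0$ is the usual anisotropy field \cite{Kittel}. It represents a blocked core, may be arbitrarily small, and does not act on the shell. Let $N_\partial$ be the number of lattice bonds leaving $\mathcal C$, and put $N_*=N_s+N_\partial$. For a compact particle with a thin shell, $N_*$ is of order $D^2$.

For $\gamma=x,z$ the susceptibility matrix is $\chi^\gamma_{ij}=\int_0^\beta\langle S_i^\gamma(t);S_j^\gamma\rangle\,dt$, where $t$ is imaginary time and the semicolon denotes the connected correlation. It is symmetric and positive semidefinite. We write $\chi^\gamma(U,V)$ for its sum over $i\in U$, $j\in V$, and $\chi^\gamma$ for the sum over the whole particle. The excess is
\[
\Delta\chi^\gamma=\chi^\gamma-(N_c+N_s)\chi^\gamma_{\rm b},
\]
where $\chi^\gamma_{\rm b}$ is the value per ion of the infinite crystal with the same $J$ and $b$. A powder has $\Delta\chi^{\rm p}=(2\Delta\chi^x+\Delta\chi^z)/3$.

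Put $m_i=\epsilon_i\langle S_i^z\rangle$ and $G_{ij}=\epsilon_i\epsilon_j\chi^x_{ij}$. Tilting the anisotropy axis rotates the whole state. To first order in the angle this gives the sum rule
\begin{equation}
b\sum_{k\in\mathcal C}G_{ik}=m_i\le s .
\label{ward}
\end{equation}

We represent each spin by $2s$ spins $1/2$, so that $\mathbf S_i=\frac12\sum_{p\in i}\bm\sigma_p$, and insert in every trace the projectors $\Pi_i$ on the symmetric subspaces. Then $\mathbf S_i\cdot\mathbf S_j=s^2-\sum_{p\in i,q\in j}P_{pq}$, where $P_{pq}$ projects on the singlet. After one sublattice is rotated by $\pi$ about $y$, the Pauli operators are $\tau_p^{x,z}=\epsilon_p\sigma_p^{x,z}$ and $\tau^y_p=\sigma^y_p$. In this frame $P_{pq}=\frac12|\Phi\rangle\langle\Phi|$ with $|\Phi\rangle=|00\rangle+|11\rangle$.

\emph{Zeros of the partition function.} We use the following form of the Lee--Yang theorem of Asano, Suzuki and Fisher \cite{Asano,Wong}. Fix a unit vector $\mathbf n$, and call the following factors admissible:
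\begin{itemize}
\item[(i)] $\Pi_i$;
\item[(ii)] $1+tP_{pq}$, with $t\ge0$ and $\epsilon_p=-\epsilon_q$;
\item[(iii)] $\exp(\epsilon_p\mathbf v\cdot\bm\sigma_p)$, with $\mathbf n\cdot{\rm Re}\,\mathbf v\ge|\mathbf n\times{\rm Im}\,\mathbf v|$.
\end{itemize}
Let the vectors $\mathbf v$ depend holomorphically on parameters in a connected open set. \emph{Then the trace of a product of admissible factors either has no zeros there or vanishes identically.} By Hurwitz's theorem the same holds for Trotter limits of such products.

We include the short proof. Rotate $\mathbf n$ to $z$ and pass to the $\tau$ frame. Represent each factor by the polynomial whose coefficients are its matrix elements, with one variable for each index. For (ii) this is
\[
(1+u_1u_1')(1+u_2u_2')+\tfrac t2(1+u_1u_2)(1+u_1'u_2').
\]
A zero in the open unit polydisc would make the cross ratio of $u_1,u_2',-1/u_1',-1/u_2$ negative. The first two points would then separate the last two on a circle. This is impossible, because the first two lie inside the unit disc and the last two outside. Relabelling the variables gives the same conclusion for $1$ plus a transposition, and $\Pi_i$ is a limit of products of such factors, each divided by 2. A factor (iii) never decreases $\langle\psi|\tau^z|\psi\rangle$, so its polynomial also has no zeros in the open polydisc.

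Now multiply all variables by $r<1$, which removes zeros from the closed polydisc. Contracting two indices replaces $a_0+a_1u+a_2u'+a_3uu'$ by $a_0+a_3$. Setting $u=u'$ shows that $|a_3|<|a_0|$, so contraction creates no zeros. The trace is therefore nonzero for $r<1$, and Hurwitz's theorem completes the proof as $r\to1$.

\emph{Random strands.} Up to a constant, $-H$ is a sum of terms $\frac12J_{ij}|\Phi\rangle\langle\Phi|_{pq}$ and $b|0\rangle\langle0|_p$. Expanding $e^{-\beta H}$ in these terms gives the loop representation \cite{Loops}.

Each spin $1/2$ has a time line of length $\beta$. The $2s$ lines of an ion are joined at time zero by a uniformly random permutation. There are two kinds of Poisson marks. A \emph{bar} occurs at rate $J_{ij}/2$ for each pair $p\in i$, $q\in j$. It joins the two lines below it to each other, and likewise the two lines above it. A \emph{cut} occurs at rate $b$ on each core line and terminates the line on both sides. The lines thus form strands, which are either closed or end at cuts. A configuration $\omega$ carries the extra weight $2^{n(\omega)}$, where $n$ counts the closed strands. We write $\mathsf P$ and $\mathsf E$ for the resulting probability and mean.

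For points $\xi=(p,t)$, let $\xi\leftrightarrow\xi'$ mean that they lie on the same strand. Let $o(\xi)=1$ if the strand of $\xi$ is open, and $o(\xi)=0$ otherwise. Pauli operators inserted on an open strand give a matrix element between states $|0\rangle$. On a closed strand they give a normalized trace. Hence
\begin{align}
\langle\tau^x(\xi)\tau^x(\xi')\rangle&=\mathsf P(\xi\leftrightarrow\xi'),\qquad
\langle\tau^z(\xi)\rangle=\mathsf E\,o(\xi),\nonumber\\
\langle\tau^z(\xi)\tau^z(\xi')\rangle&=\mathsf E\,o(\xi)o(\xi')+\mathsf P(\xi\leftrightarrow\xi',\ o(\xi)=0).
\label{loop}
\end{align}
Any set of insertions gives a factor of modulus at most one. If they lie on distinct strands, each $\tau^z$ gives $o$, and each $\tau^x$ or $\tau^y$ gives zero. We put $g(\xi,j)=\sum_{q\in j}\int_0^\beta\mathsf P(\xi\leftrightarrow(q,t))\,dt$, so that $G_{ij}=\frac14\sum_{p\in i}g((p,t),j)$ for every $t$.

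One mark changes $n$ by at most one. Let $\rho$ be the Poisson intensity. The Mecke formula \cite{Last} then gives, for $\varphi\ge0$,
\begin{equation}
\frac12\int\rho(de)\,\mathsf E\,\varphi(e,\omega\cup e)\le\mathsf E\sum_{e\in\omega}\varphi(e,\omega)\le2\int\rho(de)\,\mathsf E\,\varphi(e,\omega\cup e).
\label{insert}
\end{equation}
For a set $W$ of possible marks, an event $V$ and $\theta>0$, its multivariate form gives
\begin{equation}
\mathsf E\sum_{\eta\subset\omega\cap W}\theta^{|\eta|}\,\mathbf 1_V(\omega\setminus\eta)\le e^{2\theta\rho(W)}\,\mathsf P(V).
\label{delete}
\end{equation}
Indeed, the subsets of size $k$ contribute at most $(2\theta\rho(W))^k\,\mathsf P(V)/k!$. Taking $\theta=1$ shows that $W$ contains no mark with probability at least $e^{-2\rho(W)}$.

\section{Results and Discussion}

\subsection{Structural properties}

We first establish three properties that hold for every particle of the form (\ref{H}).

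\emph{Transverse correlations dominate longitudinal ones.} At all temperatures,
\begin{equation}
|\langle\tau^z(\xi);\tau^z(\xi')\rangle|\le\mathsf P(\xi\leftrightarrow\xi'),\qquad\text{and hence}\qquad|\chi^\gamma_{ij}|\le G_{ij}.
\label{dom}
\end{equation}
This is a quantum counterpart of Dunlop's inequalities for classical rotators \cite{Dunlop}.

To prove it, take $\mathbf n$ along $x$. The anisotropy field is real and perpendicular to $\mathbf n$, so it is admissible. Insert $1+h(\tau^x+i\tau^z)$ at $\xi$ and $1+h'(\tau^x\pm i\tau^z)$ at $\xi'$. These are exponentials of nilpotent matrices, and they are admissible for ${\rm Re}\,h,{\rm Re}\,h'>0$. Terms with a single $\tau^x$ vanish by symmetry about $z$, so the normalized trace is
\[
(1+i\mu h)(1\pm i\mu'h')+hh'X_\pm,\qquad X_\pm=\mathsf P(\xi\leftrightarrow\xi')\mp\langle\tau^z(\xi);\tau^z(\xi')\rangle ,
\]
where $\mu=\langle\tau^z(\xi)\rangle$ and $\mu'=\langle\tau^z(\xi')\rangle$. This polynomial is not identically zero, so it has no zeros in the admissible region. If $X_\pm=-d^2$ with $d>0$, it would vanish at the admissible point $1/h=d-i\mu$, $1/h'=d\mp i\mu'$. Therefore $X_\pm\ge0$, which is Eq.~(\ref{dom}).

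\emph{Core and shell are additive.} For every shape, every shell and every $T>0$,
\begin{equation}
\bigl|\Delta\chi^\gamma-\chi^\gamma(\mathcal S,\mathcal S)\bigr|\le\frac{160\,s^2J}{b^2}\,N_\partial+\frac{3s}{b}\,N_s .
\label{add}
\end{equation}

For the proof, add $-h\sum_k\theta_kS_k^\gamma$ to $H$, where $\theta_k\in[-1,1]$ and only ions carrying the field $b$ appear. With $\mathbf n$ along $z$, all factors are admissible for complex $|h|<b$. The partition function then has no zeros in this disc, so $f(h)=\langle P_{pq}\rangle_h$ is holomorphic there. Inserting $1+tP_{pq}$ shows that $1+tf(h)\neq0$ for all $t\ge0$. Thus $f$ omits the negative real axis.

Unless $f$ is constant, it follows that $\sqrt f$ has positive real part. By Carath\'eodory's inequality, the $n$th Taylor coefficient of $\sqrt f$ has modulus at most $2\sqrt{f(0)}/b^n$. Squaring the series gives $|f''(0)|\le16f(0)/b^2\le16/b^2$. Now $Q(\theta)=\sum_{kl}\theta_k\theta_l\chi^\gamma_{kl}$ equals $T\partial_h^2\ln Z$ at $h=0$, and $T\,\partial\ln Z/\partial J_{ij}=\sum_{pq}\langle P_{pq}\rangle_h-s^2$. Therefore
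\begin{equation}
|\partial Q(\theta)/\partial J_{ij}|\le64s^2/b^2
\label{lip}
\end{equation}
for every bond, whatever the other couplings are.

There are at most $N_\partial$ bonds between core and shell. Switching them off changes $\chi^\gamma(\mathcal C,\mathcal C)$ into the value $\chi^\gamma_{\rm iso}$ of the isolated core. By Eq.~(\ref{lip}) the change is at most $64s^2JN_\partial/b^2$.

Next place $\mathcal C$ in a large periodic crystal $\Lambda$, with the field $b$ on all sites. All sites are equivalent, so
\[
\frac{N_c}{|\Lambda|}\chi^\gamma(\Lambda,\Lambda)=\chi^\gamma(\mathcal C,\Lambda)=\tfrac12\bigl[Q(\mathbf 1_\Lambda)+Q(\mathbf 1_{\mathcal C})-Q(\mathbf 1_{\Lambda\setminus\mathcal C})\bigr].
\]
Switching off the $N_\partial$ bonds leaving $\mathcal C$ turns the right side into $\chi^\gamma_{\rm iso}$, and changes it by at most $96s^2JN_\partial/b^2$. Applied to large cubic cores, this shows that $\chi^\gamma(\Lambda,\Lambda)/|\Lambda|$ converges as $\Lambda$ grows. Its limit is $\chi^\gamma_{\rm b}$. The two steps together give $|\chi^\gamma(\mathcal C,\mathcal C)-N_c\chi^\gamma_{\rm b}|\le160s^2JN_\partial/b^2$ in the particle. Finally, Eqs.~(\ref{ward}) and (\ref{dom}) give $|\chi^\gamma(\mathcal S,\mathcal C)|\le sN_s/b$ and $0\le\chi^\gamma_{\rm b}\le s/b$. This proves Eq.~(\ref{add}).

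\emph{Pinning passes along bonds.} From now on $T\le8J$, which is about 58 K in CoRh$_2$O$_4$. With $\Gamma=700(4sJ+b)$, every ion $i$ and every bond $jk$ satisfy
\begin{equation}
J_{jk}\,G_{ij}\le\tfrac18\Gamma\,G_{ik}.
\label{harnack}
\end{equation}

The marks touching one ion have total rate at most $\kappa=8s^2J+2sb$. Take a time window of length $t_0=1/(4\kappa)<\beta$, and let $W$ be the set of possible marks touching ion $k$ in that window. Then $\rho(W)\le1/4$. Fix $\xi$, and let $\nu$ be the number of bars of the bond $jk$ in $W$ that the strand of $\xi$ uses. If $\xi\leftrightarrow(q,t)$, this strand uses any new bar placed at $(q,t)$. Equation~(\ref{insert}) therefore gives
\[
\mathsf E\,\nu\ge\frac{sJ_{jk}}2\sum_{q\in j}\int_{\rm window}\mathsf P(\xi\leftrightarrow(q,t))\,dt .
\]

Let $V$ be the event that the strand of $\xi$ meets a line of $k$ at one of the two end times of the window. If $\nu>0$, follow the strand from $\xi$ until it first lies on ion $k$ within the closed window. If it arrives through a bar of $W$, keep that bar. Delete the set $\eta$ of all other marks in $W$. The path followed so far is unchanged, and it now continues on ion $k$ to an end of the window. Hence $\omega\setminus\eta\in V$ and $\nu\le|\eta|+1\le2^{|\eta|}$. Equation~(\ref{delete}) with $\theta=2$ gives $\mathsf E\,\nu\le e\,\mathsf P(V)$. Integrating both bounds over the position of the window, we find
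\[
\tfrac12sJ_{jk}t_0\,g(\xi,j)\le2e\,g(\xi,k).
\]
Since $4e/(st_0)=32e(4sJ+b)<\Gamma/8$, Eq.~(\ref{harnack}) follows.

Give a path of bonds the weight $\prod(J_{jk}/\Gamma)$. Let $w_j$ be the largest weight of a path from $j$ to the core, with $w_j=1$ in the core and $w_j=0$ if there is no path. If the best path has $\ell$ bonds and ends at $k$, then $w_jG_{ij}\le8^{-\ell}G_{ik}$. At most $4^\ell$ ions $j$ share the same $k$ and $\ell$. Summing and using Eq.~(\ref{ward}), we obtain
\begin{equation}
\sum_jw_jG_{ij}\le2m_i/b .
\label{weighted}
\end{equation}

\subsection{Magnetic properties}

We now consider particles with two kinds of ions. The \emph{loose} ions form a subset $\mathcal L$ of the shell, and no two of them are bonded to each other. The bonds of a loose ion are $J_{ij}=\lambda_ic_{ij}$, with fixed $c_{ij}\ge0$, $\sum_jc_{ij}=1$, and total strength $0\le\lambda_i\le J$. All other ions are \emph{firm}. This means that each has a path to the core that avoids $\mathcal L$ and has weight at least a fixed $w_0\in(0,1]$. Core ions count as firm. Vacancies, roughness and sublattice imbalance are otherwise unrestricted.

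Let the $\lambda_i$ be independent, with a common distribution function $F(\lambda)$. An overbar denotes the average over them. Below, $C$ and $c$ are positive constants that depend only on $s,J,b,w_0$ and $F$. They do not depend on $T$ or on the size or shape of the particle.

\emph{The scaling law.} Suppose that $F(\lambda)=(\lambda/\lambda_0)^{1-\alpha}[1+o(1)]$ as $\lambda\to0$, with $0<\alpha<1$. Then, as $T\to0$,
\begin{equation}
\overline{\Delta\chi^x}=T^{-\alpha}\,[\,\mathcal A+o(1)N_*\,],\qquad
\overline{\Delta\chi^z}=T^{-\alpha}\,[\,\alpha\mathcal A+o(1)N_*\,],
\label{main}
\end{equation}
where $o(1)$ is uniform over all such particles. The amplitude is
\begin{equation}
\mathcal A=A_\alpha\sum_{i\in\mathcal L}\overline{(\lambda_0\mu_i)^{\alpha-1}},\qquad
A_\alpha=\frac{(1-\alpha)\,\zeta(1+\alpha)}{\pi^\alpha\cos(\pi\alpha/2)}\Bigl[(s+\tfrac12)^{1+\alpha}-(\tfrac12)^{1+\alpha}\Bigr].
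\label{amp}
\end{equation}
Here $\mu_i=\sum_jc_{ij}m_j'$, and the prime refers to the particle with ion $i$ removed, at the same temperature. These ordered moments obey $c\le\mu_i\le s$, so $c|\mathcal L|\le\mathcal A\le C|\mathcal L|$. For a given particle they tend to their ground state values.

Suppose also that $|\mathcal L|/N_*$ is bounded away from zero. Then Eq.~(\ref{main}) gives
\begin{equation}
\overline{\Delta\chi^z}\big/\,\overline{\Delta\chi^x}\longrightarrow\alpha\qquad(T\to0).
\label{ratio}
\end{equation}
Under this condition there is also a converse, valid for arbitrary $F$. Let $\asymp$ mean that the ratio of the two sides stays between positive constants for small argument. Then
\begin{equation}
\overline{\Delta\chi^{\rm p}}\asymp|\mathcal L|\,T^{-\alpha}\quad\text{if and only if}\quad F(\lambda)\asymp\lambda^{1-\alpha}.
\label{iff}
\end{equation}
We derive these statements in five steps.

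\emph{Step 1: firm ions.} By Eq.~(\ref{weighted}), every ion $i$ satisfies
\begin{equation}
\sum_{k\ {\rm firm}}G_{ik}\le\frac{2s}{bw_0}.
\label{firm}
\end{equation}
The terms of $\chi^\gamma(\mathcal S,\mathcal S)$ with at least one firm index therefore total at most $CN_s$ in modulus. In particular, if there are no loose ions, then $|\Delta\chi^\gamma|\le CN_*$ down to $T=0$.

An ion $k$ has no marks during $(0,t_0)$ with probability at least $e^{-1/2}$, so $G_{kk}\ge\frac12st_0e^{-1/2}$. For firm $k$, Eq.~(\ref{weighted}) then gives $m_k\ge\frac12bw_0G_{kk}\ge c$. Removing a loose ion leaves all firm ions firm. Hence $c\le\mu_i\le s$.

\emph{Step 2: interactions between loose ions.} Let $j$ be loose. Its strongest bond is at least $\lambda_j/4$, so Eq.~(\ref{harnack}) gives
\[
G_{ij}\le\frac{\Gamma}{2\lambda_j}\sum_{k\sim j}G_{ik},
\]
where the sum runs over the neighbours of $j$, all of which are firm. Taking $i=j$, and using Eq.~(\ref{firm}) and $G_{jj}\le\beta s^2$, we get
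\begin{equation}
0\le\chi^\gamma_{jj}\le C/\max(\lambda_j,T).
\label{diag}
\end{equation}

For $i\ne j$ there is a second bound. If a strand starting at $\xi$ on ion $i$ visits $j$, it first does so through some bar. When that bar is deleted, $\xi$ is still connected to its foot on the neighbouring ion. By Eq.~(\ref{insert}), a visit has probability at most $2s\sum_kJ_{jk}\,g(\xi,k)$. The lines of $j$ have total length $2s\beta$, so $G_{ij}\le4s^2\beta\lambda_j\sum_{k\sim j}G_{ik}$. Combining the two bounds,
\[
G_{ij}\le Cf_j\sum_{k\sim j}G_{ik},\qquad f_j=\min(J/\lambda_j,\ \lambda_j/T).
\]
Since $G$ is symmetric, we may label each pair of distinct loose ions so that $f_j\le f_i$. A firm ion has at most four loose neighbours, so by Eq.~(\ref{firm}) the sum over these $j$ is at most $Cf_i$. With Eqs.~(\ref{dom}) and (\ref{add}) and Step 1, this yields
\begin{equation}
\Bigl|\Delta\chi^\gamma-\sum_{i\in\mathcal L}\chi^\gamma_{ii}\Bigr|\le CN_*+C\sum_{i\in\mathcal L}f_i
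\label{reduce}
\end{equation}
for every choice of the $\lambda_i$.

\emph{Step 3: one loose ion.} Let $B(y)=(s+\frac12)\coth[(s+\frac12)y]-\frac12\coth(y/2)$ be the moment of a free spin. Put $\phi_x(y)=B(y)/y$ and $\phi_z(y)=B'(y)$. We show that for each fixed $Y$,
\begin{equation}
T\chi^\gamma_{ii}-\phi_\gamma(y\mu_i)\to0\quad\text{as }T\to0,\qquad y=\lambda_i/T\le Y,
\label{one}
\end{equation}
uniformly in $y$, in the particle and in the other $\lambda_j$.

Let $H'$ be the Hamiltonian without ion $i$, and let $\mathbf R=\sum_jc_{ij}\mathbf S_j$. Then $T\chi^\gamma_{ii}=\partial_h^2\ln\Xi$ at $h=0$, where
\[
\Xi(h)=\frac{{\rm Tr}\,e^{-\beta H+hS_i^\gamma}}{{\rm Tr}\,e^{-\beta H'}}
=\sum_{n\ge0}\int_{0<u_1<\dots<u_n<1}\!\!d^nu\ {\rm Tr}_i\Bigl\langle\prod_{l=1}^n\bigl[hS_i^\gamma-y\,\mathbf S_i\cdot\mathbf R(\beta u_l)\bigr]\Bigr\rangle' .
\]
The product is time ordered. For $|h|\le1$ the $n$th term is bounded by $(2s+1)(s+3Ys^2)^n/n!$, so it suffices to treat each $n$ separately.

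We evaluate the correlations of $\mathbf R$ with the strands of $H'$. All insertions lie on firm ions. By Eq.~(\ref{firm}), the probability that two of them share a strand is $O(T)$ after integration over the $u_l$. Up to this error, $R^x$ and $R^y$ may be replaced by zero, and $R^z(\beta u)$ by $-\epsilon_ir(u)$, where
\[
r(u)=\tfrac12\sum_jc_{ij}\sum_{q\in j}o(q,\beta u),\qquad0\le r\le s,\qquad\mathsf E\,r(u)=\mu_i .
\]
By Eqs.~(\ref{loop}) and (\ref{dom}), the covariance of $o(\xi)$ and $o(\xi')$ has modulus at most $2\mathsf P(\xi\leftrightarrow\xi')$. For every interval $I\subset[0,1]$, Eq.~(\ref{firm}) therefore gives
\[
\mathsf E\Bigl(\int_I[r(u)-\mu_i]\,du\Bigr)^2\le2T\sum_{jk}c_{ij}c_{ik}G'_{jk}\le CT .
\]
Now replace the factors $r(u_l)$ by $\mu_i$ one at a time. In each difference, integrate first over $u_l$ between its neighbouring times, and bound the other factors $r$ by $s$. Each replacement costs $O(\sqrt T)$. Summing the series,
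\[
\Xi(h)-{\rm Tr}_i\exp(hS_i^\gamma+\epsilon_iy\mu_iS_i^z)\to0
\]
uniformly for complex $|h|\le1$. The last trace is at least $2s+1$ at $h=0$, and its logarithm has second derivative $\phi_\gamma(y\mu_i)$ there. Cauchy's estimates now give Eq.~(\ref{one}).

\emph{Step 4: the average.} For any $F$ and $t>0$,
\begin{equation}
\overline{1/\max(\lambda_i,t)}=\int_t^\infty F(\lambda)\,\lambda^{-2}\,d\lambda .
\label{tail}
\end{equation}
Under the hypothesis of Eq.~(\ref{main}) this is at most $Ct^{-\alpha}$. Since $f_i\le J/\max(\lambda_i,\sqrt{JT})$, the right side of Eq.~(\ref{reduce}) has average at most $CN_*T^{-\alpha/2}$. The interactions through the core are thus of lower order than $T^{-\alpha}$.

It remains to average $\chi^\gamma_{ii}$. The moment $\mu_i$ does not depend on $\lambda_i$, so we integrate over $\lambda_i$ first. By Eqs.~(\ref{diag}) and (\ref{tail}), the range $\lambda_i>YT$ contributes at most $CY^{-\alpha}T^{-\alpha}$. For $y\le Y$ we use Eq.~(\ref{one}). On this range the measures $T^{\alpha-1}dF(Ty)$ converge weakly to $(1-\alpha)\lambda_0^{\alpha-1}y^{-\alpha}dy$, and the functions $\phi_\gamma(y\mu)$ with $c\le\mu\le s$ are equicontinuous. Letting $T\to0$ and then $Y\to\infty$, we obtain
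\[
T^\alpha\,\overline{\chi^\gamma_{ii}}=(1-\alpha)\,\overline{(\lambda_0\mu_i)^{\alpha-1}}\int_0^\infty y^{-\alpha}\phi_\gamma(y)\,dy+o(1).
\]

Integration by parts shows that the integral for $\gamma=z$ is $\alpha$ times the integral for $\gamma=x$. To evaluate the latter, write $B(y)=(s+\frac12)L((s+\frac12)y)-\frac12L(y/2)$, where $L(y)=\coth y-1/y=\sum_{n\ge1}2y/(y^2+n^2\pi^2)$. Term by term integration gives
\[
\int_0^\infty y^{-1-\alpha}L(y)\,dy=\frac{\zeta(1+\alpha)}{\pi^\alpha\cos(\pi\alpha/2)} .
\]
This proves Eqs.~(\ref{main})--(\ref{ratio}). As a check, $A_\alpha$ tends to the Curie value $s(s+1)/3$ when $\alpha\to1$.

\emph{Step 5: the converse.} By Eq.~(\ref{loop}),
\[
\chi^x(\mathcal S,\mathcal S)=\frac T4\,\mathsf E\sum_{\rm strands}\Bigl(\int\epsilon\,dt\Bigr)^2 ,
\]
where each integral is the length of the strand on shell lines, counted with the sublattice sign. A loose ion has no marks at all with probability at least $e^{-4s^2\lambda_i/T}$. Its lines then form closed strands that contribute at least $2s\beta^2$ to the sum. Hence $\chi^x(\mathcal S,\mathcal S)\ge(s/2T)\sum_{i\in\mathcal L}e^{-4s^2\lambda_i/T}$. Together with $\chi^z(\mathcal S,\mathcal S)\ge0$ and Eq.~(\ref{add}), this bounds the excess from below. An upper bound follows from Eqs.~(\ref{diag}), (\ref{reduce}) and (\ref{tail}), because $f_i\le J/\max(\lambda_i,T)$. For arbitrary $F$ we find
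\[
c\,\frac{F(T)}T-C\frac{N_*}{|\mathcal L|}\le\frac{\overline{\Delta\chi^{\rm p}}}{|\mathcal L|}\le C\int_T^\infty\frac{F(\lambda)}{\lambda^2}\,d\lambda+C\frac{N_*}{|\mathcal L|}.
\]

If $F(\lambda)\asymp\lambda^{1-\alpha}$, both bounds are of order $T^{-\alpha}$. Conversely, suppose that the middle term is of order $T^{-\alpha}$. The left inequality gives $F(\lambda)=O(\lambda^{1-\alpha})$. The integral is then at most $F(YT)/T+O((YT)^{-\alpha})$ for every $Y\ge1$. With $Y$ fixed and large enough, the right inequality forces $F(YT)$ to be at least a constant times $T^{1-\alpha}$. This proves Eq.~(\ref{iff}).

\emph{Comparison with CoRh$_2$O$_4$.} If milling produces the same kind of surface at every size, then $|\mathcal L|$ and $N_*$ are both proportional to $D^2$. Equation~(\ref{main}) then gives Eq.~(\ref{obs}), with a size independent exponent and an amplitude per gram of order $1/D$. Table I tests this against Ref.~\cite{Bhowmik}. The amplitude varies by a factor of four, while $D\,\Delta M_0$ stays within 18\% of its mean.

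For $s=3/2$ and $\alpha=0.937$, the powder coefficient is $(2+\alpha)A_\alpha/3\approx1.30$. We take a measuring field of 100 Oe, the effective moment $4.60\,\mu_B$ and lattice parameter 8.465 \AA\ of Ref.~\cite{Bhowmik}, and $\lambda_0\mu_i=Js\approx11$ K. The data then correspond to about two loose ions per nm$^2$ of a spherical surface. For comparison, one (111) plane of Co ions holds 3.2 per nm$^2$. A tenfold change of $\lambda_0\mu_i$ alters the estimate by at most 16\%.

This comparison is only a consistency check, for four reasons. First, our constants are large when $b\ll J$, so we have not shown that the measured temperatures are in the asymptotic regime. Second, the value $0.937$ is not predicted; Eq.~(\ref{iff}) identifies what it measures within the model. Third, over a narrow range of $T$, a Curie term from detached ions plus a constant could imitate an exponent so close to one. Fourth, we have not treated frustrated bonds, bonds between loose ions or thermal rotation of the core. The field $b$ also rounds the N\'eel transition, so we make no statement about $T_N$.

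\section{Summary}

For the quantum particle (\ref{H}), the excess susceptibility equals the shell susceptibility up to a term proportional to the surface, at all temperatures. Firm ions add only a bounded amount per shell ion. Each loose ion responds as a free spin in the exchange field of its neighbours, in the limit where its coupling and the temperature go to zero together. For a power law distribution of couplings, these ions give an excess $T^{-\alpha}$ with the amplitude (\ref{amp}). Their mutual interactions through the core contribute at most $O(T^{-\alpha/2})$ per ion, uniformly in particle size.

\section{Conclusions}

The core-shell decomposition and the empirical power law of Ref.~\cite{Bhowmik} both follow from an unfrustrated Heisenberg model with a blocked core and weakly bound surface ions. In this model uncompensated spins that are firmly attached cannot produce the divergence, and the exponent measures the distribution of the weakest surface bonds. The mechanism can be tested on oriented particles. It requires the ratio of the excess susceptibilities along and across the N\'eel axis to approach the temperature exponent $\alpha$, with no adjustable parameter.

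\begin{table}[h]
\caption{Particle size and amplitude from Ref.~\cite{Bhowmik} (with $T$ in kelvin), their product, and the loose ion fraction and surface density inferred from Eq.~(\ref{amp}).}
\begin{tabular}{cccccc}
\hline\hline
sample & $D$ (nm) & $\Delta M_0$ ($10^{-2}$ emu/g) & $D\,\Delta M_0$ (nm emu/g) & fraction (\%) & density (nm$^{-2}$)\\
\hline
mh12 & 70 & 0.895 & 0.63 & 1.2 & 1.9\\
mh24 & 50 & 1.475 & 0.74 & 2.0 & 2.2\\
mh36 & 32 & 2.111 & 0.68 & 2.9 & 2.1\\
mh48 & 19 & 2.821 & 0.54 & 3.9 & 1.6\\
mh60 & 16 & 3.576 & 0.57 & 5.0 & 1.7\\
\hline\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Neel} L. N\'eel, C. R. Acad. Sci. Paris \textbf{252}, 4075 (1961).
\bibitem{Kodama} R. H. Kodama, S. A. Makhlouf and A. E. Berkowitz, Phys. Rev. Lett. \textbf{79}, 1393 (1997).
\bibitem{Morup} S. M{\o}rup and C. Frandsen, Phys. Rev. Lett. \textbf{92}, 217201 (2004).
\bibitem{Benitez} M. J. Benitez et al., Phys. Rev. Lett. \textbf{101}, 097206 (2008).
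\bibitem{Ge} L. Ge et al., Phys. Rev. B \textbf{96}, 064413 (2017).
\bibitem{Bhowmik} R. N. Bhowmik, R. Nagarajan and R. Ranganathan, \emph{Particle size effects in the antiferromagnetic spinel CoRh$_2$O$_4$}, arXiv preprint (October 2002).
\bibitem{Bhowmik2} R. N. Bhowmik, R. Nagarajan and R. Ranganathan, Phys. Rev. B \textbf{69}, 054430 (2004).
\bibitem{Bula} L. N. Bulaevskii et al., Sov. Phys. JETP \textbf{35}, 384 (1972).
\bibitem{Bhatt} R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. \textbf{48}, 344 (1982).
\bibitem{Sigrist} M. Sigrist and A. Furusaki, J. Phys. Soc. Jpn. \textbf{65}, 2385 (1996).
\bibitem{Bjornberg} J. E. Bj\"ornberg and D. Ueltschi, \emph{Decay of transverse correlations in quantum Heisenberg models}, arXiv:1501.02109.
\bibitem{Frohlich} J. Fr\"ohlich and P.-F. Rodriguez, J. Math. Phys. \textbf{53}, 095218 (2012).
\bibitem{Rayudu} C. Rayudu and J. Takahashi, \emph{Spectral gap of Lee-Yang Hamiltonians}, arXiv:2607.10765.
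\bibitem{Bravyi} S. Bravyi, D. Gosset, Y. Liu and B. Wong, \emph{Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.
\bibitem{Kittel} C. Kittel, Phys. Rev. \textbf{82}, 565 (1951).
\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. \textbf{12}, 235 (1971).
\bibitem{Wong} B. Wong, S. Bravyi, D. Gosset and Y. Liu, \emph{Lee-Yang tensors and Hamiltonian complexity}, arXiv:2602.03605.
\bibitem{Loops} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. \textbf{164}, 17 (1994); B. Nachtergaele, in \emph{Probability and Phase Transition}, edited by G. Grimmett (Kluwer, 1994); D. Ueltschi, J. Math. Phys. \textbf{54}, 083301 (2013).
\bibitem{Last} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap. 4.
\bibitem{Dunlop} F. Dunlop, Commun. Math. Phys. \textbf{49}, 247 (1976); J. Stat. Phys. \textbf{21}, 561 (1979).
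\end{thebibliography}
\end{document}
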